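\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\iu}{\mathrm i}
\newcommand{\mt}{\mu_{\mathrm{tail}}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The ESPRIT algorithm up to the noise threshold:\\ Sharp error scaling for every source}
\author{Claude}
\date{Autonomous unpublished manuscript}

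\begin{document}
\maketitle

\begin{abstract}
Ding, Epperly, Lin and Zhang showed that ESPRIT locates $r$ dominant point sources from $n$ noisy Fourier coefficients with error $\tilde O(n^{-3/2})$, even in the presence of a tail of weak sources. Their bound is cubic in the noise-to-signal ratio and grows polynomially with $r$ and with the inverse separation $1/\Delta$. We determine the correct dependence on these parameters. At noise level $\alpha$, a source of intensity $\mu_i$ is located with error
\[
O\Big(\frac{\alpha\sqrt t}{\mu_i n^{3/2}}+\frac{\mt}{\mu_i\Delta n^2}\Big)
\]
with probability $1-e^{-t}$, provided $n\gtrsim \log(er)/\Delta+\alpha^2(t+\log n)/\mu_r^2$. The first term is optimal among all estimators, the second is attained by ESPRIT, and the admissible noise level is optimal up to a constant. We also obtain intensity bounds with an optimal noise term, the limiting law of the location error, and optimal rates under adversarial noise. The proof bounds the ESPRIT matrix on a complex $\ell^1$ ball of perturbations and then uses analyticity to reach much larger random noise.
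\end{abstract}

\section{Introduction}

Spectral estimation asks for the positions and weights of point sources, given finitely many noisy Fourier coefficients. We use the model of Ding, Epperly, Lin and Zhang \cite{DELZ}, which comes from eigenvalue estimation on quantum computers. The data are
\begin{equation}\label{eq:model}
g_k=\sum_{j=1}^r\mu_jz_j^k+\sum_{j=r+1}^d\mu_jz_j^k+E_k,\qquad k=0,\dots,n-1,
\end{equation}
with \emph{locations} $z_j$ on the unit circle and \emph{intensities} $\mu_1\ge\dots\ge\mu_d>0$. The first $r$ sources are \emph{dominant} and are to be estimated. The others form the \emph{tail}. We make three assumptions.

\begin{enumerate}[label=\Alph*.]
\item \textbf{Locations.} $\Delta:=\min\{|z_i-z_j|: i\le r,\ j\le d,\ j\ne i\}>0$, with $\Delta:=2$ if $d=1$. Tail locations may be arbitrarily close to each other.
\item \textbf{Intensities.} $\mt:=\sum_{j>r}\mu_j\le\rho\mu_r$ for a fixed $\rho\in(0,1)$.
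\item \textbf{Noise.} The $E_k$ are independent complex random variables of mean zero, and $\mathbb P(|E_k|\ge u)\le2e^{-u^2/(2\alpha^2)}$ for all $u\ge0$.
\end{enumerate}

For $\rho=1/8$, it is proved in \cite{DELZ} that the ESPRIT algorithm \cite{RK} has location error $\tilde O(n^{-3/2})$ and that the exponent $3/2$ is optimal. In the other parameters, that upper bound is far from the lower bound $\alpha/(\mu_in^{3/2})$ for a single isolated source.

\begin{center}
\fbox{\parbox{0.92\textwidth}{\textbf{Question.} Does ESPRIT estimate each dominant source as accurately as if it were alone, and does it do so at all noise levels at which estimation is possible?}}
\end{center}

We show that it does, up to constant factors and an explicit tail bias, once $n\Delta\gtrsim\log(er)$.

\paragraph{Notation.}
The constants $c,C$ and those implicit in $O(\cdot)$ and $\lesssim$ depend only on $\rho$. A tilde hides logarithms. Vectors in $\C^n$ are indexed from $0$, and $v(z)=(1,z,\dots,z^{n-1})^\top$. We write $X^\dagger$ for the adjoint and $X^+$ for the pseudoinverse. Deleting the last row of $X$ gives $X_\up$, and deleting the first gives $X_\dn$. Absolute values of matrices and inequalities between matrices are entrywise, and $\norm{\cdot}_2$ is the spectral norm. \emph{Gaussian noise} means that all $\Re E_k$ and $\Im E_k$ are independent $\mathcal N(0,\alpha^2)$ variables; it satisfies Assumption C. Three dimensionless parameters measure crowding, noise and bias:
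\[
\kappa:=\frac{\log(er)}{n\Delta},\qquad \eta:=\frac{\alpha}{\mu_r\sqrt n},\qquad \beta:=\frac{\mt}{\mu_rn\Delta}\le\kappa .
\]

\subsection{ESPRIT algorithm and known error scaling}

We analyze the same algorithm as \cite{DELZ}. Given $g$ and $r$, it proceeds as follows.
\begin{enumerate}
\item Form the Hermitian Toeplitz matrix $\hat T$ with first column $(\Re g_0,g_1,\dots,g_{n-1})^\top$.
\item Let $\hat Q\in\C^{n\times r}$ hold orthonormal eigenvectors for its $r$ largest eigenvalues.
\item Compute the eigenvalues $\lambda_1,\dots,\lambda_r$ of $\hat W=\hat Q_\up^+\hat Q_\dn$ and put $\hat z_i=e^{\iu\arg\lambda_i}$.
\item Put $\hat\mu=\hat V^+g$, where $\hat V=[v(\hat z_1),\dots,v(\hat z_r)]$.
\end{enumerate}
We label the outputs so as to minimize $\max_{i\le r}|\hat z_i-z_i|$. This minimum is the \emph{matching distance}. The best earlier guarantee that we know for this algorithm is the following.

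\begin{theorem}[{\cite[Theorem 3.1]{DELZ}, simplified}]\label{thm:old}
Assume A--C with $\rho=1/8$, $\sum_j\mu_j=1$ and $\alpha>1$. If $n=\tilde\Omega\big(r\alpha^{4/3}(\mu_r\Delta)^{-4/3}+\alpha^2\mu_r^{-2}\Delta^{-5/3}\big)$, then with probability $1-n^{-2}$,
\[
\max_i|\hat z_i-z_i|=\tilde O\Big(\frac{r^{3/2}\alpha^3}{\mu_r^3\Delta^{3/2}n^{3/2}}\Big),\qquad
\max_i|\hat\mu_i-\mu_i|=\tilde O\Big(\frac{r^{5/2}\alpha^3}{\mu_r^3\Delta^{3/2}n^{1/2}}\Big).
\]
\end{theorem}

\subsection{Contribution}

Our main result is the following.

\begin{theorem}[Sharp error scaling of ESPRIT]\label{thm:main}
There is $c=c(\rho)>0$ with the following property. Assume A--C, let $t\ge1$, and suppose that
\begin{equation}\label{eq:hyp}
\kappa\le c,\qquad \eta^2(t+\log n)\le c .
\end{equation}
Then for each $i\le r$, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:main}
|\hat z_i-z_i|\lesssim\frac{\alpha\sqrt t}{\mu_in^{3/2}}+\frac{\mt}{\mu_i\Delta n^2},\qquad
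|\hat\mu_i-\mu_i|\lesssim\frac{\alpha\sqrt t}{\sqrt n}+\frac{\mt}{\Delta n}.
\end{equation}
With the same probability, these bounds hold for all $i$ at once if $\sqrt t$ is replaced by $\sqrt{t+\log r}$.
\end{theorem}

The choice $t=2\log n$ strengthens Theorem~\ref{thm:old} in both its conclusion and its hypotheses. The noise terms are linear in $\alpha$ and contain no power of $r$ or $\Delta$. Each location error is governed by the intensity of that source, however large $\mu_1/\mu_r$ is, and the intensity error does not involve $\mu_r$. The hypotheses of Theorem~\ref{thm:old} force $n\Delta\gtrsim r^2$, whereas we need $n\Delta\gtrsim\log(er)$, and our noise condition does not involve $\Delta$. Finally, every $\rho<1$ is allowed, as anticipated without proof in a footnote of \cite{DELZ}.

We can also identify the leading term of the location error.

\begin{theorem}[Leading term]\label{thm:linear}
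Under the hypotheses of Theorem~\ref{thm:main}, for each $i\le r$, with probability at least $1-e^{-t}$,
\[
\Big|\arg(\hat z_i\bar z_i)-\frac{2}{\mu_in(n-1)}\Im\sum_{k=1}^{n-1}E_k\bar z_i^{\,k}\Big|
\lesssim\frac{\alpha\sqrt t}{\mu_in^{3/2}}\big(\kappa+\eta\sqrt t\big)+\frac{\mt}{\mu_i\Delta n^2},
\]
where the argument is taken in $(-\pi,\pi]$.
\end{theorem}

\begin{remark}[Limiting law]
Take Gaussian noise and any sequence of instances with $\kappa\to0$, $\eta^2\log n\le c/2$ and $\mt=o(\alpha\Delta\sqrt n)$. The number of sources may grow. Letting $t\to\infty$ slowly in Theorem~\ref{thm:linear} gives
\[
\alpha^{-1}\mu_in^{3/2}\arg(\hat z_i\bar z_i)\ \Longrightarrow\ \mathcal N(0,4).
\]
The Fisher information for $\arg z_i$ is $\mu_i^2\alpha^{-2}\sum_{k<n}k^2\sim\mu_i^2n^3/(3\alpha^2)$. So the limiting variance is exactly $4/3$ times the Cram\'er--Rao bound for an estimator that knows all other parameters.
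\end{remark}

The proof also gives a guarantee that requires no randomness.

\begin{theorem}[Adversarial noise]\label{thm:det}
Assume A, B and $\kappa\le c$. For every $E\in\C^n$ with $\norm E_1\le cn\mu_r$ and every $i\le r$,
\[
n\mu_i|\hat z_i-z_i|+|\hat\mu_i-\mu_i|\lesssim\frac{\norm E_1}{n}+\frac{\mt}{\Delta n}.
\]
\end{theorem}

Our last result says in what sense Theorem~\ref{thm:main} is sharp.

\begin{theorem}[Lower bounds, informal version of Theorem~\ref{thm:lower}]
No estimator improves the noise terms in \eqref{eq:main}, including the factors $\sqrt t$ and $\sqrt{\log r}$, by more than a constant. No estimator reaches error $2/n$ with probability above $1/2$ when $\eta^2\log n\ge2$. The tail term of the location bound is attained by ESPRIT.
\end{theorem}

We do not claim that the tail terms are optimal among all estimators, and we do not know whether the factor $\log(er)$ in the separation condition can be removed.

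\subsection{Related work}

\paragraph{ESPRIT and matrix pencils.}
The closest work is \cite{DELZ}. Deterministic bounds for these methods appear in \cite{Moitra,LLF}. Most recently, Huang and Liu \cite{HL} treated Hankel ESPRIT for clustered sources with complex amplitudes, a setting we do not cover. For separated sources their Theorem~2.1 gives error $O(r^2\norm{\mathcal H(E)}_2/(\mu_rn))$, where $\mathcal H(E)$ is the Hankel noise matrix. In its dependence on $n$, this is larger by a factor $n$ than Theorem~\ref{thm:main} for random noise and than Theorem~\ref{thm:det} for bounded noise. Fuksa, Eisert and Roth \cite{FER} analyze a matrix-valued variant; their frequency bound has a term of order $n^{-1}$ that is quadratic in the noise. First-order formulas like the one in Theorem~\ref{thm:linear} are classical in the limit of small noise \cite{HS,BRD}, and Ying \cite{Ying} explains the rate $n^{-3/2}$ perturbatively. What is new in Theorem~\ref{thm:linear} is the bound on the remainder.

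\paragraph{Other estimators.}
For Gaussian noise and no tail, location errors of order $\alpha\sqrt{\log n}/n^{3/2}$ are known for atomic norm minimization (Li and Tang \cite{LT}, in an amplitude-weighted form) and for Gradient-MUSIC (Fannjiang, Li and Liao \cite{FLL}). See also \cite{HuL} for Root-MUSIC. The results of \cite{LT,FLL} allow complex amplitudes and need only $n\Delta\gtrsim1$. For positive intensities and $n\Delta\gtrsim\log(er)$, our bounds go further: they admit a tail of nearly the mass of a dominant source, replace $\sqrt{\log n}$ by the optimal factor at each confidence level, and give the limiting constant. By H\"older's inequality, Theorem~\ref{thm:det} with $\mt=0$ gives ESPRIT the rates $\norm E_pn^{-1-1/p}$ and $\norm E_pn^{-1/p}$. These are the minimax rates that \cite{FLL} established for Gradient-MUSIC.

\paragraph{Techniques.}
We use a contour integral for the spectral projector, as does \cite{DELZ}. Writing the ESPRIT matrix in a perturbed Vandermonde basis as a diagonal matrix plus a residual appears in \cite{HL}. Treating the first $O(\log n)$ terms of a perturbation series by moments and the rest by the spectral norm is familiar from entrywise eigenvector analysis \cite{EKYY,EBW}. Lemma~\ref{lem:kernel} is an elementary instance of the principle that inversion preserves off-diagonal decay \cite{Jaffard}.

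\subsection{Technical overview}

\paragraph{Small perturbations in $\ell^1$.}
In a suitable basis, $\hat W$ equals $\diag(z_1,\dots,z_r)+G/n$. We view $G$ as a holomorphic function of the $2n-1$ diagonals of the noise matrix, which is allowed to be non-Hermitian. To each dominant location we attach a norm, the total variation of a vector after demodulation by that location. Both the tail and any Toeplitz matrix with small $\ell^1$ norm act boundedly in these norms. Each perturbed basis vector therefore splits into $r$ pieces of bounded variation, whose sizes decay with the distance between sources. Summation by parts then shows that the entries of $G$ are $O(1)$ on an $\ell^1$ ball of radius $cn\mu_r$.

\paragraph{From small noise to high noise.}
Random noise may lie outside this ball by a factor $\sqrt{n/\log n}$. However, a bound on a complex $\ell^1$ ball controls every Taylor coefficient separately. A polynomial of degree $k$ with bounded coefficients, evaluated at independent mean-zero variables, has size about $(\alpha\sqrt{nk})^k$, much less than the worst case $(\alpha n)^k$. This handles degrees up to $O(\log n)$. For higher degrees, a crude bound on a spectral-norm ball is enough. No term beyond the linear one has to be computed.

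\subsection{Organization}

Section~\ref{sec:main} derives the upper bounds from two results, which are proved in Sections~\ref{sec:pert} and~\ref{sec:transfer}. Appendix~\ref{app:prelim} collects elementary estimates, and Appendix~\ref{app:lower} proves the lower bounds.

\section{Proof of the sharp error scaling}\label{sec:main}

All statements are invariant under rescaling of the data, so in Sections~\ref{sec:main}--\ref{sec:transfer} we assume $\mu_r=1$. Then $\mu_j\ge1$ for $j\le r$, $\mt\le\rho$ and $\eta=\alpha/\sqrt n$. Since $\Delta\le2$ and $r\Delta\le2\pi$, smallness of $\kappa$ implies that $n$ is large and $r\le n$.

Put $v_j=v(z_j)$ and
\[
V=[v_1,\dots,v_r],\quad M=\diag(\mu_1,\dots,\mu_r),\quad Z=\diag(z_1,\dots,z_r),\quad B=\sum_{m>r}\mu_mv_mv_m^\dagger .
\]
For $h=(h_k)_{|k|<n}\in\C^{2n-1}$, let $H(h)$ be the $n\times n$ matrix with entries $h_{k-l}$. Then
\[
\hat T=VMV^\dagger+B+H(\xi),\qquad\text{where }\xi_0=\Re E_0,\quad \xi_k=E_k,\quad \xi_{-k}=\bar E_k\quad(k\ge1).
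\]
For $\delta>0$ define the open balls
\[
\D_1=\{h:\norm h_1<\delta n\}\ \subset\ \D=\{h:\norm{H(h)}_2<\delta n\}.
\]
The interaction between dominant sources is measured by the symmetric $r\times r$ matrix
\[
K_{ii}=1,\qquad K_{ij}=\frac1{n|z_i-z_j|}\quad(i\ne j).
\]
By Lemma~\ref{lem:kernel}, $\sum_{j\ne i}K_{ij}\le\pi\kappa$ and $K^2\le4K$. We use these two facts without further comment. Finally, for $x\in\C^n$, extended by zero to $\mathbb Z$, define the \emph{variation norms}
\[
\norm x_{(j)}=\sum_{k\in\mathbb Z}|x_{k+1}-z_jx_k|,\qquad j\le r.
\]
Their properties are listed in Lemma~\ref{lem:var}.

\subsection{The two main ingredients}

\begin{proposition}[Perturbation of the ESPRIT matrix]\label{prop:G}
There is $\delta=\delta(\rho)>0$ such that, if $\kappa\le\delta$, there is a holomorphic map $G:\D\to\C^{r\times r}$, not depending on the noise, with the following properties for all $l,i\le r$.
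\begin{enumerate}[label=(\alph*)]
\item If $\xi\in\D$, then $\hat W$ is similar to $Z+G(\xi)/n$.
\item On $\D$, we have $\mu_i|G_{li}(h)|\lesssim n$.
\item On $\D_1$, we have $\mu_i|G_{li}(h)|\lesssim\beta+\norm h_1/n$.
\item For $|k|<n$, we have $\displaystyle\mu_i\frac{\partial G_{ii}}{\partial h_k}(0)=\frac{\sgn(k)\,z_i^{1-k}}{n-1}+O(\kappa/n)$.
\end{enumerate}
\end{proposition}

We fix this $\delta$ and choose $c$ afterwards.

\begin{lemma}[From small noise to high noise]\label{lem:transfer}
Let $(\phi^a)$ be a finite family of holomorphic functions on $\D$, with $|\phi^a|\le n$ on $\D$ and $|\phi^a|\le1$ on $\D_1$. Let $w_a\ge0$ be deterministic weights with sum $w$. Assume C, $t\ge1$ and $\eta^2(t+\log n)\le c$. Then, with probability at least $1-e^{-t}$, we have $\xi\in\D$ and
\begin{align}
\sum_aw_a|\phi^a(\xi)-\phi^a(0)|&\lesssim w\,\eta\sqrt t,\label{eq:tr1}\\
\sum_aw_a|\phi^a(\xi)-\phi^a(0)-D\phi^a(0)\xi|&\lesssim w\,\eta^2t.\label{eq:tr2}
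\end{align}
\end{lemma}

\subsection{From the ESPRIT matrix to the estimates}

Let $\Xi_l=\max_{m<n}\big|\sum_{k\le m}\bar z_l^{\,k}E_k\big|$.

\begin{lemma}\label{lem:output}
Suppose that $\kappa\le c$, $\xi\in\D$, and all entries of $G=G(\xi)$ have modulus at most $1$. Then for every $i\le r$,
\begin{align}
|n(\lambda_i-z_i)-G_{ii}|&\le4\sum_{l\ne i}K_{il}|G_{li}|,\label{eq:loc}\\
n\mu_i|\hat z_i-z_i|+|\hat\mu_i-\mu_i|&\lesssim\sum_{j,l}K_{ij}K_{jl}\,\mu_j|G_{lj}|+\beta+\frac1n\sum_lK_{il}\Xi_l.\label{eq:out}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Location estimation.}
Let $s\in[0,1]$, and let $(\lambda,y)$ be an eigenpair of $Z+sG/n$ with $|\lambda-z_i|\le2/n$. Then
\[
n(\lambda-z_l)y_l=s(Gy)_l\quad\text{for all }l,\qquad \frac1{n|\lambda-z_l|}\le2K_{il}\quad\text{for }l\ne i.
\]
If $|\lambda-z_i|=2/n$, summing over $l$ gives $\norm y_1\le(\frac12+2\pi\kappa)\norm y_1$, which is impossible. By continuity in $s$, each of the $r$ disjoint discs $|\lambda-z_i|<2/n$ contains exactly one eigenvalue $\lambda_i$ of $\hat W$. Thus $|\hat z_i-z_i|\le2|\lambda_i-z_i|\le4/n<\Delta/2$, so this labeling is the optimal matching.

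Now take $s=1$, $\lambda=\lambda_i$ and $\sigma=\sum_{l\ne i}|y_l|$. The equations for $l\neq i$ give
\[
\sigma\le2\sum_{l\ne i}K_{il}\big(|G_{li}||y_i|+\sigma\big),\qquad\text{hence}\qquad\sigma\le4|y_i|\sum_{l\ne i}K_{il}|G_{li}|.
\]
In particular $y_i\ne0$. The $i$th equation gives $|n(\lambda_i-z_i)-G_{ii}||y_i|\le\sigma$, which proves \eqref{eq:loc}. It follows that
\begin{equation}\label{eq:Di}
D_i:=\sum_jK_{ij}\,n\mu_j|\hat z_j-z_j|\le8\sum_{j,l}K_{ij}K_{jl}\,\mu_j|G_{lj}|.
\end{equation}
The term $j=i$ of $D_i$ is the location error in \eqref{eq:out}.

\textbf{Intensity estimation.}
Let $\hat v_j=v(\hat z_j)$. From the definition of the norm, $\norm{\hat v_j}_{(j)}\le6$ and $\norm{\hat v_j-v_j}_{(j)}\le2n|\hat z_j-z_j|$. By \eqref{eq:inner}, $|\hat V^\dagger\hat V|\lesssim nK$, and the diagonal entries equal $n$. Lemma~\ref{lem:kernel} gives $|(\hat V^\dagger\hat V)^{-1}|\lesssim K/n$. The vector of intensity errors is
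\[
(\hat V^\dagger\hat V)^{-1}\hat V^\dagger\Big(\sum_{j\le r}\mu_j(v_j-\hat v_j)+\sum_{m>r}\mu_mv_m+E\Big).
\]
By \eqref{eq:inner}, \eqref{eq:fourier} and Abel summation, respectively,
\[
|\hat v_l^\dagger(v_j-\hat v_j)|\lesssim n^2K_{lj}|\hat z_j-z_j|,\qquad|\hat v_l^\dagger v_m|\le6/\Delta\quad(m>r),\qquad|\hat v_l^\dagger E|\le6\,\Xi_l .
\]
Therefore $|\hat\mu_i-\mu_i|\lesssim D_i+\beta+n^{-1}\sum_lK_{il}\Xi_l$, and \eqref{eq:Di} finishes the proof.
\end{proof}

\subsection{Proofs of the upper bounds}

In the probabilistic statements it is enough to obtain failure probability $O(e^{-t})$, since we may increase $t$ by a constant and decrease $c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:G}(b,c), Lemma~\ref{lem:transfer} applies to the functions $\mu_jG_{lj}/C$, and $\mu_j|G_{lj}(0)|\lesssim\beta$. First apply it to each entry separately, with $t+2\log r$ in place of $t$. With probability at least $1-e^{-t}$, we get $\xi\in\D$ and
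\[
\max_{l,j}|G_{lj}(\xi)|\le C\big(\beta+\eta\sqrt{t+2\log n}\big)\le1 .
\]
So Lemma~\ref{lem:output} applies. Next fix $i$ and use \eqref{eq:tr1} with the weights $K_{ij}K_{jl}$, whose sum over $(j,l)$ is $O(1)$. It shows that the first sum in \eqref{eq:out} is $O(\beta+\eta\sqrt t)$ with probability at least $1-e^{-t}$. By Fact~\ref{fact:hoeffding}, the last term in \eqref{eq:out} is $O(\eta\sqrt t)$ with the same probability. This proves \eqref{eq:main}. A union bound over $i$ gives the simultaneous statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Each estimate below holds with probability at least $1-O(e^{-t})$. As above, Lemma~\ref{lem:output} applies. By \eqref{eq:tr1} with the weights $(K_{il})_{l\ne i}$, the right side of \eqref{eq:loc} is $O(\kappa(\beta+\eta\sqrt t)/\mu_i)$. By \eqref{eq:tr2}, Proposition~\ref{prop:G}(d) and Fact~\ref{fact:hoeffding},
\[
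\mu_iG_{ii}(\xi)=\frac{2\iu z_i}{n-1}\Im\sum_{k=1}^{n-1}E_k\bar z_i^{\,k}+O\big(\beta+\kappa\eta\sqrt t+\eta^2t\big).
\]
Hence $n\mu_i(\lambda_i-z_i)$ has the same expansion, and in particular it is $O(\beta+\eta\sqrt t)$. Finally, $\arg(\hat z_i\bar z_i)=\Im\big(\bar z_i(\lambda_i-z_i)\big)+O(|\lambda_i-z_i|^2)$, and the quadratic term is within the stated error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Here $\norm\xi_1\le2\norm E_1<\delta n$. Proposition~\ref{prop:G}(c) gives $\mu_j|G_{lj}(\xi)|\le C(\beta+\norm E_1/n)\le1$. Insert this and $\Xi_l\le\norm E_1$ into \eqref{eq:out}.
\end{proof}

\section{Perturbation theory for the ESPRIT matrix}\label{sec:pert}

This section proves Proposition~\ref{prop:G}. We take $\delta$ sufficiently small in terms of $\rho$ and assume $\kappa\le\delta$. In Sections~\ref{sec:constr} and~\ref{sec:l1}, implicit constants do not depend on $\delta$. The only properties of the intensities that we use are $\mu_j\ge1$ for $j\le r$ and $\mt\le\rho$.

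\subsection{Construction of \texorpdfstring{$G$}{G}: parts (a) and (b)}\label{sec:constr}

For $h\in\D$, put $N=B+H(h)$ and $T=VMV^\dagger+N$. Let $\gamma=(1+\rho)/2$, and let $\zeta$ range over the circle $|\zeta|=\gamma n$.

Fact~\ref{fact:vander} gives $\norm{V^\dagger V-nI}_2\lesssim\kappa n$. Applied to $z_1,\dots,z_r$ and one tail point $z_m$, it also gives $\norm{v_m^\dagger V}_2\lesssim1/\Delta$. Hence $\norm N_2\le(\rho+\delta)n$ and $\norm{NV}_2\lesssim\delta n^{3/2}$. Define
\[
R=(\zeta-N)^{-1},\qquad U=[u_1,\dots,u_r]=RNV=NRV .
\]
Then $\zeta RV=V+U$, $\norm R_2\lesssim1/n$ and $\norm U_2\lesssim\delta\sqrt n$. Consider the $r\times r$ matrices
\[
A_0=M^{-1}-\zeta^{-1}V^\dagger V,\qquad A=M^{-1}-V^\dagger RV=A_0-\zeta^{-1}V^\dagger U .
\]
Both are within $O(\delta)$ in spectral norm of $M^{-1}-(n/\zeta)I$, whose diagonal entries have modulus at least $1/\gamma-1>0$. So both have inverses of norm $O(1)$, and $\norm{A^{-1}-A_0^{-1}}_2\lesssim\delta$.

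We have $\det(\zeta-T)=\det(\zeta-N)\det(MA)\ne0$ and $(\zeta-T)RV=VMA$. Therefore
\[
(\zeta-T)^{-1}V=\zeta^{-1}(V+U)A^{-1}M^{-1}.
\]
The spectral projector $P=I-\frac1{2\pi\iu}\oint(\zeta-T)^{-1}d\zeta$ for the eigenvalues outside the circle is holomorphic on $\D$. Put
\[
X=PV=V+F .
\]
If $N$ is replaced by $0$, then $PV=V$, because the nonzero eigenvalues of $VMV^\dagger$ are at least $(1-O(\kappa))n>\gamma n$. Subtracting the integral for that case gives
\begin{equation}\label{eq:F}
FM=-\frac1{2\pi\iu}\oint\big[UA^{-1}+V(A^{-1}-A_0^{-1})\big]\frac{d\zeta}\zeta ,\qquad\text{so}\qquad\norm{FM}_2\lesssim\delta\sqrt n .
\end{equation}

Let $h^*_k=\overline{h_{-k}}$, so that $H(h^*)=H(h)^\dagger$. The map $h\mapsto h^*$ is antilinear and preserves $\D$ and $\norm\cdot_1$. With $Y(h)=X(h^*)$, the matrix $Y(h)^\dagger$ is thus holomorphic in $h$. Define
\begin{equation}\label{eq:G}
\Gamma=\frac1nY_\up^\dagger X_\up,\qquad S=Y_\up^\dagger(F_\dn-F_\up Z),\qquad G=\Gamma^{-1}S .
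\end{equation}
By \eqref{eq:F} and Fact~\ref{fact:vander}, $\norm{\Gamma-I}_2\lesssim\delta$, so $G$ is holomorphic on $\D$. The $i$th column of $F$ has norm $O(\sqrt n/\mu_i)$ and $\norm Y_2\lesssim\sqrt n$, which proves (b).

For (a), take $h=\xi=\xi^*$. Then $T=\hat T$ is Hermitian and $Y=X$. The estimates above remain valid with $sN$ in place of $N$ for $s\in[0,1]$, so no eigenvalue crosses the circle along this path. Hence $\hat T$ has $r$ eigenvalues above $\gamma n$, the others lie in $(-\gamma n,\gamma n)$, and $P=\hat Q\hat Q^\dagger$. Since $X_\up$ has rank $r$, the matrix $X$ equals $\hat Q$ times an invertible matrix, and $\hat W$ is similar to $X_\up^+X_\dn$. Using $V_\dn=V_\up Z$, we get
\[
X_\up^+X_\dn=Z+X_\up^+(F_\dn-F_\up Z)=Z+G/n .
\]

\subsection{Cancellation on the \texorpdfstring{$\ell^1$}{l1} ball: part (c)}\label{sec:l1}

Let $h\in\D_1$ and $\varepsilon=\beta+\norm h_1/n\le2\delta$.

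\begin{lemma}\label{lem:N}
For $j,l\le r$ and $\norm x_{(j)}\le1$,
\[
\norm{Nx}_{(j)}\le(\rho+2\varepsilon)n,\qquad\norm{Nx}_\infty\le\varepsilon n,\qquad|v_l^\dagger Nx|\le4\varepsilon n^2K_{lj}.
\]
\end{lemma}

\begin{proof}
For $m>r$, Lemma~\ref{lem:var} gives $|v_m^\dagger x|\le1/|z_m-z_j|$ and $\norm{v_m}_{(j)}\le2+n|z_m-z_j|$. Hence $\norm{Bx}_{(j)}\le\mt(n+2/\Delta)$ and $\norm{Bx}_\infty\le\mt/\Delta$. Both norms of $H(h)x$ are at most $\norm h_1$. This proves the first two bounds, and the third when $l=j$.

For $l\ne j$, \eqref{eq:fourier} gives $|v_l^\dagger H(h)x|\le\norm h_1/|z_l-z_j|$ and
\[
|v_l^\dagger Bx|\le\sum_{m>r}\frac{2\mu_m}{|z_m-z_l||z_m-z_j|}\le\frac{4\mt}{\Delta|z_l-z_j|}.
\]
The last step holds because both distances are at least $\Delta$ and one is at least $|z_l-z_j|/2$.
\end{proof}

\paragraph{Step 1: The resolvent.}
By the first bound of Lemma~\ref{lem:N}, the Neumann series for $R$ converges geometrically in each variation norm. Since $\norm{v_j}_{(j)}=2$, we get $\norm{Rv_j}_{(j)}\lesssim1/n$. The lemma applied to $u_j=NRv_j$ now yields
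\[
\norm{u_j}_{(j)}\lesssim1,\qquad\norm{u_j}_\infty\lesssim\varepsilon,\qquad|V^\dagger U|\lesssim\varepsilon nK .
\]
Also $|V^\dagger V|\le2nK$, and the diagonal entries of $A$ and $A_0$ are bounded away from zero. So Lemma~\ref{lem:kernel} applies to both:
\[
|A^{-1}|+|A_0^{-1}|\lesssim K,\qquad|A^{-1}-A_0^{-1}|=|A^{-1}(A_0-A)A_0^{-1}|\lesssim\varepsilon K^3\lesssim\varepsilon K .
\]

\paragraph{Step 2: Splitting the columns of $F$.}
By \eqref{eq:F}, the $i$th column of $F$ is $f_i=\sum_jf_{ji}$, where
\begin{equation}\label{eq:pieces}
f_{ji}=-\frac1{2\pi\iu\mu_i}\oint\big[u_j(A^{-1})_{ji}+v_j(A^{-1}-A_0^{-1})_{ji}\big]\frac{d\zeta}\zeta\in\C^n .
\end{equation}
Step 1 gives
\begin{equation}\label{eq:piecebounds}
\mu_i\norm{f_{ji}}_{(j)}\lesssim K_{ji},\qquad\mu_i\norm{f_{ji}}_\infty\lesssim\varepsilon K_{ji},\qquad\mu_i|v_l^\dagger f_i|\lesssim\varepsilon nK_{li}.
\end{equation}
A prime will denote evaluation at $h^*$. The $l$th column of $Y$ is $v_l+\sum_mf'_{ml}$, and the primed pieces obey the same bounds.

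\paragraph{Step 3: The matrix $S$.}
Write $b_i(y,x)=y_\up^\dagger(x_\dn-z_ix_\up)$. A direct estimate and summation by parts give, respectively,
\begin{equation}\label{eq:b}
|b_i(y,x)|\le\norm y_\infty\norm x_{(i)},\qquad|b_i(y,x)|\le\norm y_{(i)}\norm x_\infty .
\end{equation}
By \eqref{eq:G},
\begin{equation}\label{eq:S}
S_{li}=b_i(v_l,f_i)+\sum_{m,j}b_i(f'_{ml},f_{ji}).
\end{equation}
For the first term, shifting the summation index gives the identity
\begin{equation}\label{eq:tele}
b_i(v_l,x)=(z_l-z_i)v_l^\dagger x-z_lx_0+z_i\bar z_l^{\,n-1}x_{n-1}.
\end{equation}
Since $n|z_l-z_i|K_{li}\le1$, \eqref{eq:piecebounds} shows that $\mu_i|b_i(v_l,f_i)|\lesssim\varepsilon$.

For the other terms, use $b_i(y,x)=b_j(y,x)+(z_j-z_i)y_\up^\dagger x_\up$. By \eqref{eq:b}, \eqref{eq:inner}, \eqref{eq:piecebounds} and $\mu_l\ge1$,
\begin{equation}\label{eq:cross}
\begin{aligned}
\mu_i|b_i(f'_{ml},f_{ji})|&\lesssim\varepsilon K_{ml}K_{ji}\big(1+n|z_j-z_i|K_{mj}\big)\\
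&=\varepsilon K_{ml}\big(K_{ji}+\mathbf 1_{j\ne i}K_{mj}\big).
\end{aligned}
\end{equation}
The sum over $m$ and $j$ is $O(\varepsilon)$. Thus $\mu_i|S_{li}|\lesssim\varepsilon$.

\paragraph{Step 4: The matrix $\Gamma$.}
The $i$th column of $X$ is the sum over $j$ of the vectors $\mathbf 1_{j=i}v_i+f_{ji}$, whose $\norm\cdot_{(j)}$ norms are $O(K_{ji})$. The same holds for $Y$. By \eqref{eq:inner}, $|\Gamma|\lesssim K^3\lesssim K$. The diagonal entries of $\Gamma$ are $1+O(\delta)$, so Lemma~\ref{lem:kernel} gives $|\Gamma^{-1}|\lesssim K$. Hence $\mu_i|G_{li}|\lesssim\sum_mK_{lm}\mu_i|S_{mi}|\lesssim\varepsilon$, which is (c).

\subsection{Comparison with a single source: part (d)}

Fix $i$. Repeat the construction with $V=v_i$, $M=\mu_i$ and $B=0$, keeping the same contour, and mark the resulting objects with $\circ$. They satisfy all the estimates above. We claim that
\begin{equation}\label{eq:decouple}
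\mu_i|G_{ii}-G^\circ|\lesssim\kappa\qquad\text{on }\D_1 .
\end{equation}

The resolvent identity gives $u_i-u^\circ=\zeta R^\circ BRv_i$. The matrix $\zeta R^\circ$ has norm $O(1)$ on $\ell^\infty$, by its Neumann series. Also $\norm{BRv_i}_\infty\le(\mt/\Delta)\norm{Rv_i}_{(i)}\lesssim\kappa$. Thus $\norm{u_i-u^\circ}_\infty\lesssim\kappa$ and $A_{ii}=A^\circ+O(\kappa)$, while $(A_0)_{ii}=A_0^\circ$. By Lemma~\ref{lem:kernel}, the $(i,i)$ entries of $A^{-1}$ and $A_0^{-1}$ are within $O(\kappa)$ of $1/A^\circ$ and $1/A_0^\circ$. From \eqref{eq:pieces} and \eqref{eq:piecebounds} we conclude that
\begin{equation}\label{eq:close}
\norm{f_{ii}-f^\circ}_\infty+\norm{f_i-f^\circ}_\infty\lesssim\kappa/\mu_i ,
\end{equation}
and likewise for the primed vectors.

Consider \eqref{eq:S} with $l=i$. By \eqref{eq:tele} and \eqref{eq:close}, its first term is $b_i(v_i,f^\circ)+O(\kappa/\mu_i)$. By \eqref{eq:cross}, the terms with $(m,j)\ne(i,i)$ add up to $O(\kappa/\mu_i)$. For the remaining term, the two bounds in \eqref{eq:b} give
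\[
b_i(f'_{ii},f_{ii})-b_i(f^{\circ\prime},f^\circ)=b_i(f'_{ii}-f^{\circ\prime},f_{ii})+b_i(f^{\circ\prime},f_{ii}-f^\circ)=O(\kappa/\mu_i).
\]
So $S_{ii}=S^\circ+O(\kappa/\mu_i)$. Next, \eqref{eq:close} gives $\Gamma_{ii}=\Gamma^\circ+O(\kappa)$. Lemma~\ref{lem:kernel} then gives $(\Gamma^{-1})_{ii}=1/\Gamma^\circ+O(\kappa)$ and $\sum_{l\ne i}|(\Gamma^{-1})_{il}|\lesssim\kappa$. Together with $|S_{li}|\lesssim1/\mu_i$, these estimates prove \eqref{eq:decouple}.

By Cauchy's estimate, the first partial derivatives of $\mu_i(G_{ii}-G^\circ)$ at $0$ are $O(\kappa/n)$. It remains to differentiate $G^\circ$. As $h\to0$, we have $u^\circ=H(h)v_i/\zeta+o(\norm h_1)$, and $1/A_0^\circ=\mu_i\zeta/(\zeta-n\mu_i)$. Taking the residue at $\zeta=0$ in \eqref{eq:pieces},
\[
f^\circ=\frac{H(h)v_i}{n\mu_i}+(\text{a multiple of }v_i)+o(\norm h_1),\qquad f^\circ(0)=0 .
\]
Since $b_i(y,v_i)=0$ for all $y$ and $\Gamma^\circ(0)=(n-1)/n$, identity \eqref{eq:tele} gives
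\[
\mu_i\,DG^\circ(0)h=\frac{b_i(v_i,H(h)v_i)}{n-1}=\frac{z_i}{n-1}\sum_{k=1}^{n-1}\big(h_k\bar z_i^{\,k}-h_{-k}z_i^k\big).
\]
This proves (d) and completes the proof of Proposition~\ref{prop:G}. \qed

\section{From small noise to high noise}\label{sec:transfer}

We prove Lemma~\ref{lem:transfer}. Since $\D$ is a ball of a complex norm, each $\phi=\phi^a$ has an expansion $\sum_{k\ge0}\phi_k$ into homogeneous polynomials that converges on $\D$. Put $k_0=\lceil2\log n\rceil+1$ and $\Psi_k=w^{-1}\sum_aw_a|\phi^a_k(\xi)|$; we may assume $w>0$.

\paragraph{Step 1: High degrees.}
The matrix $H(\xi)$ is a submatrix of a circulant with eigenvalues $\sum_k\xi_k\omega^k$, where $\omega^{2n-1}=1$. By Fact~\ref{fact:hoeffding} and a union bound, with probability at least $1-e^{-t}/3$,
\[
\tau:=\frac{\norm{H(\xi)}_2}{\delta n}\le C\eta\sqrt{t+\log n}\le e^{-1}.
\]
On this event $\xi\in\D$, and Cauchy's estimate for $s\mapsto\phi(s\xi)$ gives $|\phi_k(\xi)|\le n\tau^k$. Therefore
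\begin{equation}\label{eq:high}
\sum_{k>k_0}\Psi_k\le2n\tau^{k_0+1}\le2\tau^2/n\lesssim\eta^2t .
\end{equation}

\paragraph{Step 2: Taylor coefficients.}
We have
\[
\phi_k(h)=\sum_{j_1,\dots,j_k}\frac{\partial_{j_1}\cdots\partial_{j_k}\phi(0)}{k!}\,h_{j_1}\cdots h_{j_k}.
\]
Let $\mathbf e_j$ be the coordinate vectors. For any indices, repeated or not, the point $\sum_ms_m\mathbf e_{j_m}$ lies in $\D_1$ when all $|s_m|<\delta n/k$. Cauchy's estimate in $s_1,\dots,s_k$ gives the classical polarization bound
\begin{equation}\label{eq:coef}
\frac{|\partial_{j_1}\cdots\partial_{j_k}\phi(0)|}{k!}\le\frac1{k!}\Big(\frac k{\delta n}\Big)^k\le\Big(\frac e{\delta n}\Big)^k .
\end{equation}

\paragraph{Step 3: Moments.}
For an integer $q\ge1$, let $\Sigma_q=\sum_{j_1,\dots,j_q}|\Ex[\xi_{j_1}\cdots\xi_{j_q}]|$. Group the tuples by the multiplicities $q_l=\#\{m:|j_m|=l\}$, $0\le l<n$. At most $2^qq!/\prod_lq_l!$ tuples have given multiplicities. By independence, the expectation vanishes if some $q_l=1$, and otherwise has modulus at most $\prod_l\Ex|E_l|^{q_l}$. Hence, for every $u>0$,
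\[
\Sigma_q\le\frac{2^qq!}{u^q}\prod_{l=0}^{n-1}\Big(1+\sum_{m\ge2}\frac{u^m\Ex|E_l|^m}{m!}\Big)\le\Big(\frac{2q}u\Big)^qe^{10n\alpha^2u^2},
\]
by \eqref{eq:mgf}. The choice $u=\sqrt{q/(n\alpha^2)}$ gives $\Sigma_q\le(C\alpha\sqrt{nq})^q$.

Let $p$ be a positive even integer and $q=pk$. Expand $|\phi_k(\xi)|^p$, and use $\bar\xi_j=\xi_{-j}$ and \eqref{eq:coef}. This gives $\Ex|\phi_k(\xi)|^p\le(e/\delta n)^q\Sigma_q\le(C\eta\sqrt q)^q$. By Minkowski's inequality,
\[
(\Ex\Psi_k^p)^{1/p}\le\big(C\eta\sqrt{pk}\big)^k .
\]

\paragraph{Step 4: Low degrees.}
For each $k\ge1$, choose an even $p$ with $t+k\le pk\le t+3k$. By Markov's inequality,
\[
\Psi_k\le\big(eC\eta\sqrt{t+3k}\big)^k
\]
except with probability $e^{-pk}\le e^{-t-k}$. These probabilities sum to less than $2e^{-t}/3$. For $k\le k_0$ and small $c$, the hypothesis gives $eC\eta\sqrt{t+3k}\le1/2$. Outside the exceptional events we therefore have
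\[
\Psi_1\lesssim\eta\sqrt t,\qquad\sum_{k=2}^{k_0}\Psi_k\lesssim\eta^2\sum_{k\ge2}(t+3k)2^{-k}\lesssim\eta^2t .
\]
With \eqref{eq:high}, this proves \eqref{eq:tr2}. Since $\eta\sqrt t\le1$, it also proves \eqref{eq:tr1}. \qed

\appendix

\section{Preliminaries}\label{app:prelim}

\subsection{Standard facts}

\begin{fact}[Montgomery--Vaughan \cite{MV}; see also \cite{Moitra}]\label{fact:vander}
Let $W$ be a Vandermonde matrix with $m$ rows whose nodes lie on the unit circle at mutual distances at least $\Delta$. Then $\norm{W^\dagger W-mI}_2\le2\pi/\Delta$.
\end{fact}

\begin{fact}[Sub-Gaussian sums]\label{fact:hoeffding}
Assume C, and let $a_k,a_k'$ be deterministic numbers of modulus at most $1$. For $t\ge1$, with probability at least $1-e^{-t}$,
\[
\max_{m<n}\Big|\sum_{k\le m}(a_kE_k+a_k'\bar E_k)\Big|\lesssim\alpha\sqrt{nt}.
\]
The same bound holds for any deterministic convex combination of such maxima.
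\end{fact}

The first statement is Hoeffding's inequality combined with Doob's maximal inequality. The second follows from the triangle inequality for the sub-Gaussian norm; see \cite[Chapter 2]{Ver}. We also use
\begin{equation}\label{eq:mgf}
\Ex\big[e^{u|E_k|}-u|E_k|\big]\le e^{10\alpha^2u^2}\qquad(u\ge0).
\end{equation}
Indeed, integrating the tail bound gives $\Ex e^{|E_k|^2/(8\alpha^2)}\le2$. If $8\alpha^2u^2\le1$, apply $e^x-x\le e^{x^2}$ and Jensen's inequality. Otherwise apply $u|E_k|\le2\alpha^2u^2+|E_k|^2/(8\alpha^2)$.

\subsection{The interaction matrix}

\begin{lemma}\label{lem:kernel}
We have $\sum_{j\ne i}K_{ij}\le\pi\kappa$, and $K^2\le4K$ if $\pi\kappa\le1$. Let $a\ge1$ and $6\pi a^2\kappa\le1$. If a matrix $A$ satisfies $|A_{ii}|\ge1/a$ for all $i$ and $|A_{ij}|\le aK_{ij}$ for $i\ne j$, then it is invertible, and
\[
|A^{-1}|\le3a^3K,\qquad|(A^{-1})_{ii}-1/A_{ii}|\le2\pi a^3\kappa .
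\]
\end{lemma}

\begin{proof}
On each half circle starting at $z_i$, the $m$th other dominant location is at arc distance at least $m\Delta$, hence at distance at least $2m\Delta/\pi$. Summing the harmonic series gives the first claim.

Put $L=K-I$, $s=\pi\kappa$ and $J=sI+L$. For distinct $i,m,j$, the triangle inequality gives $L_{im}L_{mj}\le L_{ij}(L_{im}+L_{mj})$. Also $(L^2)_{ii}\le s^2$. Hence $L^2\le s^2I+2sL$. This implies $K^2\le4K$ and $LJ\le3sJ$, so $L^k\le(3s)^{k-1}J$ for $k\ge1$. If $D$ is the diagonal part of $A$, the Neumann series gives
\[
|A^{-1}-D^{-1}|\le\sum_{k\ge1}a^{2k+1}L^k\le2a^3J .
\]
Both bounds follow.
\end{proof}

\subsection{Variation norms}

\begin{lemma}\label{lem:var}
Let $x,y\in\C^n$, $j,l\le r$ and $|z|=1$. Then $\norm x_\infty\le\frac12\norm x_{(j)}$ and $\norm{v(z)}_{(j)}=2+(n-1)|z-z_j|$. The matrix $H(h)$ has operator norm at most $\norm h_1$ for both $\norm\cdot_{(j)}$ and $\norm\cdot_\infty$. Moreover,
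\begin{align}
|z-z_j|\,|v(z)^\dagger x|&\le\norm x_{(j)},\label{eq:fourier}\\
\max\big\{|y^\dagger x|,\,|y_\up^\dagger x_\up|\big\}&\le nK_{lj}\big(\norm y_\infty\norm x_{(j)}+\norm y_{(l)}\norm x_\infty\big).\label{eq:inner}
\end{align}
\end{lemma}

\begin{proof}
The norm $\norm x_{(j)}$ is the total variation of the finitely supported sequence $(\bar z_j^{\,k}x_k)$. This gives the first two claims. It also shows that the norm does not increase when a sequence is set to zero outside an interval. The norm is invariant under shifts, and $H(h)x$ is the restriction of the convolution $h*x$ to $\{0,\dots,n-1\}$. This gives the operator bounds.

For any sequence $y$ on $\mathbb Z$,
\[
(1-z_j\bar z)\sum_k\bar y_kx_k=\sum_k\bar y_{k+1}(x_{k+1}-z_jx_k)+z_j\sum_k\overline{(y_{k+1}-zy_k)}\,x_k .
\]
Taking $y_k=z^k$ for all $k\in\mathbb Z$ proves \eqref{eq:fourier}. Taking $z=z_l$ proves \eqref{eq:inner} for $l\ne j$; for $y_\up^\dagger x_\up$, first set the last entry of $y$ to zero. For $l=j$, use the trivial bound $n\norm y_\infty\norm x_\infty$.
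\end{proof}

\section{Lower bounds}\label{app:lower}

Parts (a)--(c) below use standard testing arguments. Part (a) is a quantitative form of the two-point argument in \cite{DELZ}. Under \eqref{eq:hyp}, the modified instances in (a) and (b) satisfy A--C with separation at least $\Delta/2$, after reordering the dominant sources if necessary.

\begin{theorem}\label{thm:lower}
In (a)--(c), the noise is Gaussian and the estimator is arbitrary.
\begin{enumerate}[label=(\alph*)]
\item Fix an instance, $i\le r$ and $t\ge2$ with $s:=\alpha\sqrt t/(\mu_in^{3/2})\le\Delta/4$. On this instance or on the one with $z_i$ replaced by $z_ie^{\iu s}$, the error in $z_i$ is at least $s/4$ with probability greater than $e^{-t}$. Likewise, on this instance or on the one with $\mu_i$ increased by $\alpha\sqrt{t/n}$, the error in $\mu_i$ is at least $\frac12\alpha\sqrt{t/n}$ with probability greater than $e^{-t}$.
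\item Fix an instance with $r\ge16$, $\mu_1=\dots=\mu_r$ and $s:=\alpha\sqrt{\log r}/(\mu_rn^{3/2})\le\Delta/4$. On one of the $r$ instances obtained by rotating one dominant location by the angle $s$, the matching distance is at least $s/4$ with probability at least $1/2$.
\item Let $r=d=1$, $n\ge16$ and $\eta^2\log n\ge2$. For some $z_1$, the location error is at least $2/n$ with probability at least $1/2$.
\item Let $r=1$, $d=2$, $E=0$, $\mu_2\le\rho\mu_1$, $z_1=1$ and $z_2=e^{\iu\theta}$, where $0<\theta\le\pi/2$, $z_2^n=-1$ and $n\Delta\ge2/(1-\rho)$. Then ESPRIT has error
\[
|\hat z_1-z_1|\ge\frac{\mt}{2\mu_1\Delta n^2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) In each pair, the two means of $g$ are at Euclidean distance at most $\alpha\sqrt t$. So every test between them errs, under one of the hypotheses, with probability at least $\mathbb P(\mathcal N(0,1)>\sqrt t/2)$. This exceeds $e^{-t}$ for $t\ge2$, by the bound $\mathbb P(\mathcal N(0,1)>x)\ge\frac x{1+x^2}\frac{e^{-x^2/2}}{\sqrt{2\pi}}$. An estimate with error below the stated value determines the correct hypothesis.

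(b) The $r$ instances are at mutual matching distance at least $s/2$. Each has Kullback--Leibler divergence at most $\mu_r^2s^2n^3/(6\alpha^2)=(\log r)/6$ from the original instance. By Fano's inequality, any test among them errs with average probability at least $1-\frac16-\frac{\log2}{\log r}\ge\frac12$.

(c) Let $z_1$ range over the $n$th roots of unity, which are at mutual distance at least $4/n$. Each instance has divergence $n\mu_1^2/(2\alpha^2)\le(\log n)/4$ from pure noise. Fano's inequality gives error probability at least $1-\frac14-\frac{\log2}{\log n}\ge\frac12$.

(d) Write $z=z_2$. The top eigenvalue $\lambda$ of $\hat T=\mu_1v_1v_1^\dagger+\mu_2v_2v_2^\dagger$ lies in $[n\mu_1,n(\mu_1+\mu_2)]$. Since $v_2^\dagger v_1=2/(1-\bar z)\ne0$, the vector $v_2$ is not an eigenvector, so the top eigenvector can be written $x=v_1+av_2$. Comparing the coefficients of $v_2$ in $\hat Tx=\lambda x$ gives
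\[
a=\frac{2p}{1-\bar z},\qquad p:=\frac{\mu_2}{\lambda-n\mu_2}\in\Big[\frac{\mu_2}{n\mu_1},\frac1{(1-\rho)n}\Big].
\]
Thus $|a|=2p/\Delta\le1$ and $|x_\up^\dagger x_\dn|\le4n$. Using $\sum_{k=0}^{n-2}z^k=(1+\bar z)/(1-z)$, we find
\[
x_\up^\dagger x_\dn=(n-1)(1+|a|^2z)+\frac{4p(1+z)}{\Delta^2}.
\]
The imaginary part is at least $4p\sin\theta/\Delta^2=4p\cos(\theta/2)/\Delta\ge2p/\Delta$. Since $\hat z_1=x_\up^\dagger x_\dn/|x_\up^\dagger x_\dn|$, we get $|\hat z_1-1|\ge\Im\hat z_1\ge p/(2n\Delta)$, which proves the claim.
\end{proof}

\end{document}
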